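# Nonnegatively curved fixed point homogeneous manifolds in dimension six and in low cohomogeneity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galaz-García and Spindeler classified closed, simply connected, nonnegatively curved fixed point homogeneous 5-manifolds up to diffeomorphism. We classify them equivariantly and extend the result to dimension six. Every such action is a linear action on a torus quotient of a product of spheres, except for fibre rotations of $S^2$-bundles over nonnegatively curved 4-manifolds. In every dimension we classify the actions of cohomogeneity at most four, and we prove a structure theorem for arbitrary cohomogeneity.

## 1. Introduction

Throughout, $M$ is a closed, simply connected Riemannian $n$-manifold with $\sec\ge0$, and $G$ is a nontrivial compact connected Lie group acting effectively and isometrically on $M$. We assume that the action is *fixed point homogeneous*: there is a component $F$ of the fixed point set such that $G$ is transitive on the unit sphere $S(V)$ of the normal representation $V$ of $F$. The cohomogeneity is then $\dim F+1$.

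### Previous results

- In positive curvature, Grove and Searle [GS] showed that $M$ is a compact rank one symmetric space (CROSS).
- In nonnegative curvature, dimensions $n\le4$ were treated by Galaz-García [Ga] and Galaz-García–Kerin [GK].
- For $n=5$, Galaz-García and Spindeler [GSp] showed that $M$ is diffeomorphic to $S^5$ or to an $S^3$-bundle over $S^2$. They did not classify the circle actions.
- Spindeler [Sp1, Sp2] showed that $M$ is always a double disc bundle, and that $M$ is rationally elliptic if and only if $F$ is rationally $\Omega$-elliptic.
- DeVito, Galaz-García and Kerin [DGK] classified simply connected double disc bundles in dimension five, and in dimension six when $b_2=0$ or $b_3\neq0$.

Other classifications in dimensions five and six assume more isometries: a nonabelian group [Si], or a torus of rank at least two in dimension five and at least three in dimension six [GK, Wi, ES, DES]. See [Se] for a survey.

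### New results

Let $Z$ be a product of simply connected CROSSes and $K$ a compact connected Lie group. Suppose that $G\times K$ acts isometrically on each factor and that $K$ acts freely on $Z$. A $G$-manifold equivariantly diffeomorphic to such a quotient $Z/K$ is called **standard**. It is called **linear** if the factors can be chosen to be round spheres and $K$ to be a torus. By O'Neill's formula, standard $G$-manifolds have invariant metrics with $\sec\geq 0$.

**Theorem A.** *If $n=5$ or $n=6$, then one of the following holds.*

1. *The $G$-manifold $M$ is linear, and $Z/K$ has one of the forms*
$$n=5:\quad S^5,\quad (S^3\times S^3)/S^1;$$
$$n=6:\quad S^6,\quad S^7/S^1,\quad S^3\times S^3,\quad (S^3\times S^4)/S^1,\quad (S^3\times S^5)/T^2,\quad (S^3)^3/T^3 .$$
2. *$n=6$, $G=S^1$, and $M$ is equivariantly diffeomorphic to $S(\lambda\oplus\mathbb R)$. Here $\lambda$ is a complex line bundle over a closed, simply connected, nonnegatively curved 4-manifold, and $G$ rotates the fibres of $\lambda$.*

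Every manifold in (1) occurs, because rotating a $K$-invariant plane in one factor gives a fixed point homogeneous circle action. Every base in (2) occurs, as products with $S^2$ show. So (2) cannot be made explicit without classifying nonnegatively curved 4-manifolds.

**Corollary.** *Let $n=6$ and $G=S^1$, and suppose that $F$ is the only four-dimensional fixed component. Then $M$ is rationally elliptic, the action extends to a smooth effective $T^3$-action, and $F$ is diffeomorphic to $S^4$, $\mathbb{CP}^2$, $S^2\times S^2$, $\mathbb{CP}^2\#\pm\mathbb{CP}^2$ or $S^1\times S^3$.*

A **CROSS bundle over $F$** is a $G$-manifold $P\times_\Gamma Q$ of the following kind. The group $\Gamma$ is compact and connected, $P\to F$ is a principal $\Gamma$-bundle, and $Q$ is a simply connected CROSS with an isometric $G\times\Gamma$-action for which $G$ has cohomogeneity one and a fixed point.

**Theorem B.** *Let $n$ be arbitrary.*

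1. *If $\dim F\le3$, then $M$ is standard.*
2. *If $\dim F=4$ and $G\not\cong \mathrm{Sp}(m)$ for all $m\geq1$, then $M$ is standard or is a CROSS bundle over $F$.*

Thus a smooth fixed point homogeneous action of cohomogeneity at most four on a closed simply connected manifold preserves a metric with $\sec\geq0$ if and only if it is standard.

Both theorems rest on a general normal form. Let $W$ be the centralizer of $G$ in $\mathrm O(V)$. It is $\{\pm1\}$, $S^1$ or $S^3$.

**Theorem C.** *Up to equivariant diffeomorphism, one of the following holds.*

*(I) $M=S(\xi\oplus V)/W$, where $G$ acts only on $V$ and $\xi$ is a Euclidean $W$-vector bundle of rank $r\ge2$ over a closed Riemannian $W$-manifold $Y$. Moreover, $W$ acts freely on $S(\xi)$ with quotient $F$, the Borel construction $Y_W=EW\times_WY$ is simply connected, and $Y/W$ is a nonnegatively curved Alexandrov space.*

*(II) $F$ is simply connected, and $M$ is a CROSS bundle over $F$ with $\Gamma\subset W$. Its fibre has dimension at least three and is not a complex projective space.*

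*In particular, if $F$ has odd codimension, then $M$ is a linear sphere bundle over a simply connected nonnegatively curved manifold, possibly a point.*

To my knowledge, Theorems B and C, the six-dimensional classification, and the equivariant classification of the circle actions in dimension five are new. We do not decide which bundles in A(2) or B(2) admit invariant nonnegative curvature. We also do not classify the case $G=\mathrm{Sp}(m)$, $\dim F=4$.

Several ideas come from earlier work. The normal form (I) is a fibrewise version of the descriptions in positive curvature in [GS, HS1]. The use of a second circle rotating a normal bundle is from [GSp]. Section 4 adapts the method of Grove and Wilking [GW], together with doubling as in [HS2], to 4-manifolds for which only the orbit space is known to be nonnegatively curved.

## 2. Tools

We use the Poincaré conjecture and the uniqueness of equivariant collars without comment. We also use the following known results.

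**(T1)** *There is a closed invariant submanifold $N\subset M$, with normal bundle $\nu$, such that $M$ is equivariantly diffeomorphic to $D(\nu F)\cup_E D(\nu)$, where $E=S(\nu F)\cong S(\nu)$. The submanifold $N$ is the preimage of a convex subset of $M/G$.*

This is Spindeler's theorem; see [Sp1] and [Sp2, Theorems 1.1 and 4.1]. The second sentence is how $N$ is constructed there, as stated in the introduction of [Sp2]. Minimal geodesics of the convex subset lift horizontally to $N$. Hence, for the induced metric on $N$, the orbit space $N/G$ is nonnegatively curved.

**(T2)** *Let a compact connected group $G$ act orthogonally on $V$ and transitively on $S(V)$, with isotropy group $H=G_{v_0}$. Then every $G$-map $S(V)\to S(V)$ is a linear isometry.*

This follows from the Montgomery–Samelson–Borel list of transitive linear groups. The effective groups, sorted by $\mathbb K=\mathrm{End}_G(V)$, are:

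- $\mathbb K=\mathbb R$: $\mathrm{SO}(m)$ with $m\geq 3$, $\mathrm{Sp}(m)\mathrm{Sp}(1)$, $G_2$, $\mathrm{Spin}(7)$ and $\mathrm{Spin}(9)$;
- $\mathbb K=\mathbb C$: $\mathrm U(m)$, $\mathrm{SU}(m)$ with $m\ge3$, and $\mathrm{Sp}(m)\mathrm U(1)$;
- $\mathbb K=\mathbb H$: $\mathrm{Sp}(m)$.

In each case $V^H=\mathbb Kv_0$, which gives the assertion. We identify $N_G(H)/H$ with $W$ by sending $g$ to the unique $w\in W$ with $gwv_0=v_0$.

**(T3)** (Hoelscher [Ho, §1]; see also [GS].) *A cohomogeneity one action of a compact connected Lie group on a closed simply connected manifold, with a fixed point, is equivalent to an isometric action on a CROSS.*

**(T4)** *Let a torus $K$ act on a compact simply connected manifold $X$. Every complex line bundle over $X$ has a $K$-equivariant structure, which is unique up to isomorphism and multiplication by a character.*

Indeed, equivariant line bundles are classified by $H^2_K(X;\mathbb Z)$ [HY], and the sequence $0\to H^2(BK)\to H_K^2(X)\to H^2(X)\to0$ is exact.

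**(T5)** *A closed simply connected manifold $B$ of dimension at most three is $Z/K$, where $(Z,K)$ is $(\mathrm{pt},1)$, $(S^3,S^1)$ or $(S^3,1)$. Every principal bundle over $B$ with compact connected structure group $\Gamma$ is $Z\times_K\Gamma$ for some homomorphism $K\to\Gamma$.*

This holds because $\pi_2(\Gamma)=0$ and every element of $\pi_1(\Gamma)$ is represented by a homomorphism.

Finally, suppose that all isotropy groups of a smooth compact group action have the same dimension and the same number of components. Then none properly contains another. By the slice theorem, all slice representations are trivial, and there is only one orbit type if the orbit space is connected.

The next lemma is classical (cf. [Br, IV.6]). We include a short proof in the spirit of the isotropy lemma of [Wk].

**Lemma 2.1.** *Let a compact Lie group $L$ act orthogonally on $U$, with $\dim U\geq2$ and all isotropy groups on $S(U)$ isomorphic. If one of these isotropy groups acts nontrivially on $U$, then $L$ is transitive on $S(U)$.*

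*Proof.* Suppose that $J=L_v$ acts nontrivially. The slice representation is trivial, so $J$ fixes $(\mathfrak lv)^\perp$. Hence $U'=(U^J)^\perp$ is a nonzero subspace of $\mathfrak lv$.

If $L$ is not transitive, there is a unit vector $w$ orthogonal to $v$ and to $\mathfrak lv$. It is fixed by $J$, so $A(Xv)=Xw$ defines a $J$-equivariant linear map $\mathfrak lv\to U$. This map preserves $U'$. It is symmetric on $U'$, because
$$\langle Xw,X'v\rangle-\langle Xv,X'w\rangle=\langle w,[X',X]v\rangle=0 .$$
So there are $X\in\mathfrak l$ and $t\in\mathbb R$ with $Xv\ne0$ and $X(w-tv)=0$. The isotropy group of $w-tv$ then properly contains $J$, a contradiction. ∎

## 3. Proof of Theorem C

Take $N,\nu,E$ from (T1). Let $p:E\to N$ be the projection and let $r=\operatorname{rank}\nu$. Since $\dim V\geq2$, the manifolds $E$ and $N$ are connected. If $r=1$, then $N$ would be a closed one-sided hypersurface in the simply connected manifold $M$. So $r\ge2$.

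All orbits in $E$ have type $G/H$, and $E^H\to E/G=F$ is a principal $W$-bundle. For $v\in E$, the group $G_v$ acts on $\nu_{p(v)}$. The dimension of its fixed subspace is a $G$-invariant function of $v$ that is locally constant on $E^H$. It is therefore constant, which leaves two cases.

### Case I: every $G_v$ acts trivially on $\nu_{p(v)}$

Here $G_v$ is constant along each fibre of $p$. So the projection $E=G\times_{N_G(H)}E^H\to G/N_G(H)$ descends to a smooth equivariant map $N\to G/N_G(H)$. Let $Y$ be its fibre over the identity coset, and let $\xi=\nu|_Y$. Then $H$ acts trivially on $\xi$, we have $S(\xi)=E^H$, and
$$\nu=G\times_{N_G(H)}\xi=(\xi\times S(V))/W .$$

The group $W$ acts freely on
$$S(\xi\oplus V)=\big(D(\xi)\times S(V)\big)\cup \big(S(\xi)\times D(V)\big).$$
The quotient is $D(\nu)\cup_E D(\eta)$, where $\eta=(S(\xi)\times V)/W$ is a vector bundle over $F$. The equivariant identification $S(\eta)=E\cong S(\nu F)$ maps fibres to fibres, since these are the orbits. It is a linear isometry on each fibre by (T2), so it extends to the disc bundles. Hence $M\cong S(\xi\oplus V)/W$.

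It follows that $M$ is homotopy equivalent to a sphere bundle over $Y_W$ with fibre dimension at least three. So $Y_W$ is simply connected.

It remains to compare the metrics on $Y/W$ and $N/G$. The group $H$ fixes no nonzero vector in $\mathfrak g/\mathrm{Lie}\,N_G(H)$. So $Y$ is a union of components of $N^H$, and is totally geodesic in $N$. For $y\in Y$ we have $T_yN=T_yY+T_y(Gy)$. Hence $H$ acts trivially on the normal space of $Gy$ in $N$, and this normal space lies in $T_yY$.

A shortest geodesic in $N$ from $y$ to an orbit $Gy'$, with $y'\in Y$, therefore stays in $Y$ and ends in $Gy'\cap Y=Wy'$. Thus $Y/W$ is isometric to $N/G$, and (I) holds.

### Case II: every $G_v$ acts nontrivially on $\nu_{p(v)}$

Here $H\neq1$, so $\dim V\ge3$ and $H$ is connected. By Lemma 2.1, $G_x$ is transitive on $S(\nu_x)$ for every $x\in N$. Hence every $G_x$ is connected of dimension $\dim H+r-1$. So $N$ has one orbit type, and $N/G=E/G=F$. Also $r\ge3$, because an orientation-preserving isometry of a plane that fixes a unit vector is trivial.

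Since $F$ has codimension at least three, $N\simeq M\setminus F$ is simply connected. Therefore so is $F=N/G$.

Fix $v_1\in E^H$ and put $L=G_{p(v_1)}$. The group $N_G(L)$ acts on $E|_{N^L}$ with orbit space $F$. All its isotropy groups are isomorphic to $H$, so it has one orbit type. Consequently
$$(E|_{N^L})^H=\{v\in E: G_v=H,\ G_{p(v)}=L\}$$
is a principal bundle over $F$ with group $(N_G(H)\cap N_G(L))/H\subset W$. Let $\Gamma$ be the identity component of this group, and let $P$ be the component of the bundle containing $v_1$. Since $F$ is simply connected, $P\to F$ is a principal $\Gamma$-bundle.

The projections $D(\nu F)\to F$ and $D(\nu)\to N\to F$ combine to a map $q:M\to F$. Put $Q_v=q^{-1}(q(v))$ and $Q=Q_{v_1}$. As $P$ is connected, the $L$-representations $\nu_{p(v)}$, $v\in P$, are all isomorphic. By (T2), applied to $G$ and to $L$, the map $gv_1\mapsto gv$ is linear on the fibres of both sphere bundles. It extends radially to a $G$-diffeomorphism $\Phi_v:Q\to Q_v$ that depends smoothly on $v\in P$.

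For $\gamma\in\Gamma$ we have $\Phi_{\gamma v}=\Phi_v\circ\Phi_{\gamma v_1}$. So the maps $\Phi_{\gamma v_1}$ define a $\Gamma$-action on $Q$ commuting with $G$, and $(v,a)\mapsto\Phi_v(a)$ identifies $P\times_\Gamma Q$ with $M$.

The manifold $Q$ is the union of a disc and a disc bundle over the simply connected space $G/L$. Hence it is simply connected. The group $G\times\Gamma$ acts on it with cohomogeneity one and fixes the centre of the disc. By (T3), $Q$ is a CROSS with an isometric action. The complement of a point in $Q$ is homotopy equivalent to $G/L$, which has codimension $r\ge3$. So $Q$ is not a complex projective space, and (II) holds.

### Odd codimension

Suppose that $W=\{\pm1\}$. In case (I), simple connectivity of $Y_W$ forces $Y=W\times B$, where $B=Y/W$ is a simply connected nonnegatively curved manifold. Thus
$$M=S(\xi|_B\oplus V). \tag{3.1}$$
In case (II), $\Gamma$ is trivial and $M=F\times Q$. If $\dim V$ is odd, then $W=\{\pm1\}$, and in case (II) the odd-dimensional CROSS $Q$ is a sphere. This proves the last assertion. ∎

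## 4. Four-manifolds with nonnegatively curved circle quotient

The manifold $Y$ in Theorem C is not known to be nonnegatively curved. We therefore need the following version of the theorem of Grove and Wilking.

**Proposition 4.1.** *Let $S^1$ act effectively and isometrically on a closed simply connected Riemannian 4-manifold $Y$, and suppose that $X=Y/S^1$ is nonnegatively curved. Then $Y$ is equivariantly diffeomorphic to $Z/K_0$, where $Z$ is $S^4$, $S^5$ or $S^3\times S^3$. Here $K_0$ is a freely acting subtorus of the standard linear maximal torus $T$ acting on $Z$, and $S^1$ acts through $T/K_0$.*

By [Fi, Proposition 3.1], $X$ is a simply connected topological 3-manifold whose boundary consists of the two-dimensional fixed components. The exceptional orbits form finitely many open arcs, each joining two distinct isolated fixed points. At most two arcs end at any such point, and if two do, their isotropy orders are coprime.

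So $X$ is $S^3$ minus $b$ open balls, for some $b\geq0$. If $m$ is the number of isolated fixed points, then $\chi(Y)=2b+m$. A *singular cycle* is a simple closed curve formed by closures of arcs of exceptional orbits.

Call a point of a three-dimensional Alexandrov space *small* if there is a 1-Lipschitz homeomorphism from $S^2(1/2)$ onto its space of directions. We use three results from [GW].

- **(GW1)** [Lemma 2.6] A nonnegatively curved three-dimensional Alexandrov space has at most four small points.
- **(GW2)** [Lemma 5.2] If such a space is homeomorphic to $S^3$, its double cover branched along an extremal simple closed curve is nonnegatively curved. Along the curve, the spaces of directions of the cover are the corresponding double branched covers.
- **(GW3)** [Theorem C] The double cover of $S^3$ branched along a nontrivial locally flat knot has fundamental group of order at least three, possibly infinite.

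Singular cycles are extremal and locally flat. Both are local properties that follow from the slice theorem [GW, §2].

At an isolated fixed point with weights $a,a'$, the space of directions has the metric
$$dt^2+\frac{\sin^2t\,\cos^2t}{a^2\cos^2t+a'^2\sin^2t}\,d\theta^2,\qquad 0\le t\le\pi/2,\quad \theta\in\mathbb R/2\pi\mathbb Z.$$
The case $|a|=|a'|=1$ is $S^2(1/2)$. So every isolated fixed point is small. On a singular cycle we have $|a|,|a'|\ge2$, and the point remains small in the double branched cover.

**Lemma 4.2.** *We have $\chi(Y)\le4$. If there is a singular cycle $c$, then $b=0$, the curve $c$ is unknotted, and $c$ contains all nonprincipal orbits.*

*Proof.* Let $\hat X=X$ if $b=0$, and let $\hat X$ be the double of $X$ otherwise. It is nonnegatively curved by Perelman's doubling theorem.

For $b\ge1$, the group $\pi_1(\hat X)$ is free of rank $b-1$. It has polynomial growth by volume comparison, so $b\le2$. If $b=2$, the threefold cover of $\hat X$ has at least $6m$ small points, so $m=0$ by (GW1). Likewise $m\le2$ if $b=1$, and $m\le4$ if $b=0$. Thus $\chi(Y)\leq 4$.

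Let $c$ be a singular cycle through $j\ge2$ fixed points. Then $b\le1$ and $\hat X\cong S^3$. Let $X_2$ be the double cover of $\hat X$ branched along $c$. It is nonnegatively curved by (GW2).

If $b=1$, then $c$ and its mirror image give $j+2j\ge6$ small points in $X_2$. So $b=0$. If $c$ were knotted, the universal cover of $X_2$ would have at least $3j\ge6$ small points by (GW3). So $c$ is unknotted.

Finally, $j+2(m-j)\le4$, so either $m=j$ or $(j,m)=(2,3)$. In the second case, let $a,a'\ge2$ be the isotropy orders of the two arcs of $c$. No arc ends at the third fixed point, so its weights are $\pm1$. The localization formula applied to $\int_Y1=0$ gives
$$\pm\frac1{aa'}\pm\frac1{aa'}\pm1=0,$$
which is impossible. So all fixed points lie on $c$, and hence so do all arcs. ∎

The next lemma is a smooth form of Fintushel's extension theorem [Fi, Theorem 7.1]; compare [GW, §3].

**Lemma 4.3.** *The action on $Y$ extends to a smooth effective $T^2$-action.*

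*Proof.* Let $\Sigma\subset Y$ be the set of points with nontrivial isotropy. Its components are fixed points, fixed 2-spheres, and chains or cycles of invariant 2-spheres $S_1,\dots,S_j$ lying over closed arcs. Curvature is no longer needed, so we choose an invariant metric that is Euclidean near the isolated fixed points.

*Extension near $\Sigma$.* Near a component that is a point, the action is linear and extends. Near a fixed sphere, we lift a rotation of the sphere to its normal bundle by (T4).

For a sphere $S_i$, the given circle and the rotation of the normal planes generate a 2-torus $T_i$, which acts on a tubular neighbourhood of $S_i$. In the Euclidean chart $\mathbb C^2$ at either pole, $T_i$ is the diagonal torus. This identifies $T_i$ with $T_{i+1}$, compatibly with $S^1$. Along a chain we obtain a $T^2$-action. Along a cycle we obtain one provided the monodromy of these identifications is trivial.

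Let $\mathcal U$ be the union of these closed neighbourhoods, with corners rounded invariantly in the charts. Put $Y_0=Y\setminus\operatorname{int}\mathcal U$. Then $Y_0\to X_0=Y_0/S^1$ is a smooth principal circle bundle. It suffices to extend the torus action from $\partial \mathcal U$ over $Y_0$. Write $R=T^2/S^1$.

*Suppose there is no cycle.* Then $X_0$ is simply connected, with one boundary sphere for each component of $\mathcal U$. Identify $X_0$ with $S^3$ minus round balls centred on a great circle, and let $R$ act by rotation about this circle.

Any two effective smooth circle actions on $S^2$ are conjugate by an orientation-preserving diffeomorphism, and such a diffeomorphism is isotopic to the identity. After conjugating in a collar, we may assume that the action on $X_0$ agrees on $\partial X_0$ with the action induced from $\mathcal U$.

Lift this action to $Y_0$ by (T4). Over each boundary sphere, compare the lift with the action of a circle complementary to $S^1$ in the torus acting on $\mathcal U$. By (T4), they differ by a character and a gauge transformation. We remove the character by changing the complementary circle on that component of $\mathcal U$. The gauge transformation is a map $S^2\to S^1$, so it is null-homotopic and extends over $X_0$ with support in a collar. After conjugating by these extensions, the actions match.

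*Suppose there is a cycle $c$.* By Lemma 4.2, $X_0$ is a solid torus. So $Y_0\cong S^1\times X_0$ and $\partial \mathcal U\cong T^3$. The local torus orbits make $\partial \mathcal U$ a torus bundle over a circle, with the monodromy described above. Since $b_1(\partial \mathcal U)=3$, this monodromy is trivial. So $T^2$ acts on $\mathcal U$, and it acts freely on $\partial \mathcal U$.

The $R$-orbits in $\partial X_0$ are meridians of $c$. As $c$ is unknotted, they have intersection number $\pm1$ with the boundary of a meridian disc of $X_0$. Lift this disc to $Y_0$. Its boundary has degree $\pm1$ over the circle $\partial \mathcal U/T^2$, so it is homotopic to a section. We may therefore write $\partial \mathcal U=S^1\times R\times\partial D^2$ equivariantly, with the last factor null-homotopic in $Y_0$.

The induced diffeomorphism $R\times\partial D^2\to\partial X_0$ preserves meridians, so it extends to $R\times D^2\to X_0$. The trivialization of the circle bundle over $\partial X_0$ also extends, because the last factor is null-homotopic in $Y_0$. Hence $Y_0\cong T^2\times D^2$, compatibly with the circle action and with the torus action on the boundary. ∎

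*Proof of Proposition 4.1.* We use the classification of Orlik and Raymond [OR]. The orbit space of a smooth effective $T^2$-action on $Y$ is a polygon with $k=\chi(Y)$ edges. The isotropy circles along the edges are given by vectors $v_1,\dots,v_k\in\mathbb Z^2$, and any two cyclically adjacent vectors form a basis. These data determine the action up to equivariant diffeomorphism.

By Lemma 4.2, $k$ is $2$, $3$ or $4$. Let $Z$ be $S^4$, $S^5$ or $S^3\times S^3$ accordingly. Then $T=T^k$, and $Z/T$ is a $k$-gon whose edges correspond to the coordinate circles. Number these circles cyclically, and let $K_0$ be the kernel of the homomorphism $T\to T^2$ with $e_i\mapsto v_i$. By the basis condition, $K_0$ is connected and acts freely. The $T^2$-manifold $Z/K_0$ has the same data as $Y$ (cf. [GK]). ∎

## 5. The bundle $\xi$

Let $W$ be $S^1$ or $S^3$. Call a Euclidean $W$-vector bundle $\xi\to Y$ of rank $r\ge2$ over a closed manifold *admissible* if $W$ acts freely on $S(\xi)$ and $Y_W$ is simply connected. In that case $Y$ is connected, the orbit map $\pi_1(W)\to\pi_1(Y)$ is onto, and every equivariant vector bundle over $Y$ is orientable.

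Call $\xi$ *toral* if $\xi\cong W\times_K(Z\times U)$, where:

- $K$ is a torus with a homomorphism $\rho:K\to W$;
- $Z$ is a point or a product of spheres of dimension at least three, with a linear $K$-action for which $\ker\rho$ acts freely;
- $U$ is an orthogonal representation of $K$.

For an admissible toral bundle,
$$S(\xi\oplus V)/W=\big(Z\times S(U\oplus V)\big)/K, \tag{5.1}$$
where $K$ acts on $V$ through $\rho$. The action of $K$ on the right is free, because $W$ acts freely on $S(\xi\oplus V)$ and $\ker\rho$ acts freely on $Z$. So (5.1) is a linear $G$-manifold.

**Lemma 5.1.** *Let $\xi$ be admissible. If $W$ acts freely on $Y$ and $\dim Y/W\le3$, then $\xi$ is toral. If $W$ does not act freely on $Y$, then $r$ is even.*

*Proof.* In the first case, the oriented frame bundle of $\xi$ is a principal $W\times \mathrm{SO}(r)$-bundle over the simply connected manifold $Y/W$, and (T5) applies. In the second case, a nontrivial element of some $W_y$ acts on $\xi_y$ preserving orientation and fixing no unit vector. This forces $r$ to be even. ∎

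**Proposition 5.2.** *Let $W=S^1$, and let $\xi$ be admissible with $\dim Y+r\le6$. If $\dim Y=4$, assume also that $W$ acts nontrivially on $Y$ and that $Y/W$ is nonnegatively curved for some invariant metric. Then $\xi$ is toral.*

*Proof.* The claim is clear if $Y$ is a point. By Lemma 5.1, we may assume that the action is not free and that $r$ is $2$ or $4$.

The group $\pi_1(Y)$ is generated by the orbit loop through a point with nontrivial isotropy. This loop is constant or a proper power, so $\pi_1(Y)$ is finite cyclic. Hence a finite connected cover $\tilde W$ of $W$ acts on the universal cover $\tilde Y$, with $\ker(\tilde W\to W)$ acting as the deck group.

The manifold $\tilde Y$ is $S^2$, $S^3$ or a simply connected 4-manifold. Circle actions on $S^2$ and $S^3$ are equivalent to linear ones (see [Ra]). Using this or Proposition 4.1, write $\tilde Y=Z/K_0$ with $Z\in\{S^3,S^4,S^5,S^3\times S^3\}$. Here $K_0$ is a subtorus of the linear maximal torus $T$, and $\tilde W$ acts through $T/K_0$.

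Let $K\subset T\times\tilde W$ be the group of pairs with the same image in $T/K_0$. It is an extension of $\tilde W$ by $K_0$, hence a torus. The homomorphism $\rho:K\to W$ is onto, and its kernel acts freely on $Z$ with quotient $Y$.

Since $Z$ is 2-connected, (T4) shows that every equivariant complex line bundle over $Y$ pulls back to the product of $Z$ with a character of $K$. So every sum of equivariant plane bundles over $Y$ is toral. This settles $r=2$.

If $r=4$, then $Y=S^2$, and it remains to split $\xi$ into invariant plane bundles. If $W$ acts trivially on $Y$, it acts on $\xi$ by scalar multiplication for a complex structure. Every complex bundle over $S^2$ splits into line bundles.

Otherwise $W$ rotates $S^2$ with kernel $\mathbb Z_d$. Over each hemisphere, $\xi$ is equivariantly $D^2\times\mathbb C^2$, with $W$ acting on $\mathbb C^2$ by scalars. The equator is a single orbit. So the clutching map is determined by its value $A$ at one point, and $A$ lies in the centralizer of $\mathbb Z_d$ in $\mathrm O(4)$. The bundle depends only on the path component of $A$ in this centralizer.

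The centralizer is $\mathrm U(2)$ for $d\ge3$ and $\mathrm O(4)$ for $d\le2$. So we may take $A$ to be the identity or $(z_1,z_2)\mapsto(z_1,\bar z_2)$. Both preserve the splitting $\mathbb C\oplus\mathbb C$. ∎

**Proposition 5.3.** *Let $W=S^3$, and let $\xi$ be admissible with $\dim Y+r\le7$. Then either $\xi$ is toral or $\xi=Y\times\mathbb H$. In the latter case, $Y$ is a point, $S^2$ or $S^3$ with the trivial action, or $Y=S^3$ with the conjugation action.*

*Proof.* The manifold $Y$ is simply connected. By Lemma 5.1, we may assume that the action is not free and that $r$ is even. A representation of $W$ that is free on the unit sphere is a sum of copies of $\mathbb H$.

*Suppose $r\ge4$.* Then $Y$ is a point, $S^2$ or $S^3$, and in each case $r=4$. If the action on $Y$ is trivial, then $\xi$ is a quaternionic line bundle, which is trivial for dimension reasons. If $Y=S^2$ with a nontrivial action, then $\xi=W\times_{S^1}U$ is toral.

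A nontrivial, nonfree action on $S^3$ has cohomogeneity one and is equivalent to conjugation. In this case $\xi$ is $D^3\times\mathbb H$ over each hemisphere. The clutching map is determined by an element of the centralizer in $\mathrm O(4)$ of a circle in $W$. This centralizer is the connected group $\mathrm U(2)$, so $\xi=S^3\times\mathbb H$.

*Suppose $r=2$.* We first construct a smooth, nowhere vanishing, equivariant map $s:Y\to\operatorname{Im}\mathbb H$, where $W$ acts on $\operatorname{Im}\mathbb H$ by conjugation.

Let $C$ be the circle rotating the oriented fibres of $\xi$. It acts on $F=S(\xi)/W$, a closed manifold of dimension at most three, and $F/C=Y/W$. The manifold $F$ is orientable, because $F_C\simeq Y_W$ is simply connected. Both $W$ and $C$ act freely on $S(\xi)$. Hence $W_y\cong C_f$ whenever $y\in Y$ and $f\in F$ are images of the same point of $S(\xi)$.

Suppose first that some $c\in C$ of order at least three acts trivially on $F$. For $u\in S(\xi_y)$, the equation $w(y)u=cu$ defines a smooth equivariant map $w:Y\to W\setminus\{\pm1\}$. We take $s=\operatorname{Im}w$.

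Otherwise the principal isotropy group of $Y$ has order at most two, so it is central. Since $F$ is orientable and $\dim F\leq 3$, the nonprincipal $C$-orbits consist of the fixed set $F^C$ and finitely many exceptional orbits. We define $s$ on the corresponding disjoint closed submanifolds of $Y$ as follows.

- Over $F^C$, let $s(y)$ be the unit vector of $\mathrm{Lie}(W_y)$ that rotates $\xi_y$ positively.
- On each exceptional orbit, choose a point $y$ and a unit vector $s(y)$ fixed by the cyclic group $W_y$, and extend equivariantly.

Extend $s$ to a smooth equivariant map on all of $Y$. Over the principal orbits, $s$ is a section of a rank three vector bundle over a manifold of dimension at most two, and its zero set is compact. A compactly supported perturbation removes the zeros.

We now have an equivariant map $s/|s|:Y\to W/S^1$. Let $Y'$ be the fibre over the identity coset, and let $\xi'=\xi|_{Y'}$. Then $\xi=W\times_{S^1}\xi'$ and $Y'_{S^1}\simeq Y_W$. So $\xi'$ is admissible for $S^1$, with $\dim Y'\le3$. It is toral by Proposition 5.2, and hence so is $\xi$. ∎

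## 6. Proofs of the main results

**Proof of Theorem B.** Apply Theorem C. In case (II), $M$ is a CROSS bundle over $F$. If $\dim F\le3$, then (T5) gives $M=(Z\times Q)/K$, which is standard.

In case (I) we have
$$\dim Y+r=\dim F+1+\dim W .$$

If $W=\{\pm1\}$, then the base $B$ in (3.1) has dimension at most three. By (T5), $M=(Z\times S(U\oplus V))/K$ is linear.

If $W=S^1$, then $\dim Y+r\le6$. By Proposition 5.2 and (5.1), $M$ is linear unless $\dim Y=4$, $r=2$ and $W$ acts trivially on $Y$. In that case $Y=F$, and $M=\mathbb P(\xi\oplus V)$ is a CROSS bundle over $F$ with complex projective fibre.

If $W=S^3$, then $G=\mathrm{Sp}(m)$, so $\dim F\le3$ by hypothesis and Proposition 5.3 applies. Either $M$ is linear by (5.1), or $M=(Y\times S(\mathbb H\oplus V))/W$, where $Y$ is a point or a sphere with a linear action. In both cases $M$ is standard. ∎

**Proof of Theorem A.** We have $\dim F\le4$, with equality only if $n=6$ and $G=S^1$. So the preceding proof applies. We inspect the cases in which it did not already produce a linear model.

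In case (II), $3\le\dim Q\le6$ and $Q$ is not a complex projective space. So $Q$ is a sphere, $\dim F\le3$, and $M=(Z\times Q)/K$ is linear.

If $W=S^3$ and $\xi=Y\times\mathbb H$, then $n=\dim Y+\dim V$. This forces $V=\mathbb H$ and $Y=S^2$ with the trivial action. So $M=S^2\times\mathbb{HP}^1=(S^3\times S^4)/S^1$ is linear.

The remaining case is $M=\mathbb P(\xi\oplus\mathbb C)$ over a 4-manifold $F$. The base is totally geodesic in $M$, and it is simply connected because $M$ is. This is alternative (2).

All the linear models we obtained have sphere factors of dimension at least three. Let $\ell$ be the number of odd-dimensional factors. Choose a $K$-fixed point in each even-dimensional factor and a point of a $K$-invariant circle in each odd-dimensional one. The orbit of the resulting point of $Z$ has dimension at most $\ell$, so $\dim K\le \ell$. Together with $\dim Z-\dim K=n$, this leaves exactly the forms listed in (1). ∎

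**Proof of the Corollary.** Since $H$ is trivial, we are in case (I) with $Y=N$. By hypothesis, $Y$ is not a four-dimensional fixed component. So $\xi$ is toral and $M$ is as in A(1). Such a quotient is rationally elliptic. Embedding the image of $G\times K$ in a linear maximal torus extends the circle action to an effective torus action of rank at least three.

If $W$ acts freely on $Y$, then $F=S(\xi)/W$ is a linear sphere bundle over a point, $S^2$ or $S^3$. So it is $S^4$, an $S^2$-bundle over $S^2$, or $S^1\times S^3$.

Otherwise $r$ is even, so $\dim Y=6-r$ is even. By the proof of Proposition 5.2, $\chi(Y)>0$, and hence $Y$ has a fixed point. The group $\pi_1(F)$ is generated by the image of a fibre of $S(\xi)$, because $Y_W$ is simply connected. If $r>2$, this fibre is simply connected. If $r=2$, the fibre over a fixed point is a single orbit and maps to a point of $F$. So $F$ is simply connected.

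Now $F=(Z\times S(U))/K$. For $r=6$ this is $S^5/S^1$, and for $r=4$ it is $(S^3\times S^3)/T^2$. For $r=2$ it is $Z/K_1$, where $Z$ is $S^4$, $S^5$ or $S^3\times S^3$ and $K_1$ is the kernel of $K$ on $U$. The group $K_1$ is connected because $F$ is simply connected.

In each case $F$ is a simply connected 4-manifold with an effective $T^2$-action and $b_2\le2$. By [OR], it is $S^4$, $\mathbb{CP}^2$, $S^2\times S^2$ or $\mathbb{CP}^2\#\pm\mathbb{CP}^2$. ∎

## References

[Br] G. Bredon, *Introduction to Compact Transformation Groups*, Academic Press, 1972.

[DES] Z. Dong, C. Escher, C. Searle, *Almost isotropy-maximal manifolds of non-negative curvature*, arXiv:1811.01493.

[DGK] J. DeVito, F. Galaz-García, M. Kerin, *Manifolds that admit a double disk-bundle decomposition*, arXiv:2008.10278.

[ES] C. Escher, C. Searle, *Non-negatively curved 6-manifolds with almost maximal symmetry rank*, arXiv:1612.01962.

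[Fi] R. Fintushel, *Circle actions on simply connected 4-manifolds*, Trans. Amer. Math. Soc. 230 (1977), 147–171.

[Ga] F. Galaz-García, *Nonnegatively curved fixed point homogeneous manifolds in low dimensions*, arXiv:0911.1254.

[GK] F. Galaz-García, M. Kerin, *Cohomogeneity-two torus actions on non-negatively curved manifolds of low dimension*, arXiv:1111.1640.

[GS] K. Grove, C. Searle, *Differential topological restrictions by curvature and symmetry*, J. Differential Geom. 47 (1997), 530–559.

[GSp] F. Galaz-García, W. Spindeler, *Nonnegatively curved fixed point homogeneous 5-manifolds*, arXiv:1105.0551.

[GW] K. Grove, B. Wilking, *A knot characterization and 1-connected nonnegatively curved 4-manifolds with circle symmetry*, Geom. Topol. 18 (2014), 3091–3110. Numbering as in arXiv:1304.4827.

[Ho] C. Hoelscher, *Classification of cohomogeneity one manifolds in low dimensions*, Pacific J. Math. 246 (2010), 129–185.

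[HS1] J. Harvey, C. Searle, *Orientation and symmetries of Alexandrov spaces with applications in positive curvature*, arXiv:1209.1366.

[HS2] J. Harvey, C. Searle, *Almost non-negatively curved 4-manifolds with torus symmetry*, arXiv:1907.06702.

[HY] A. Hattori, T. Yoshida, *Lifting compact group actions in fiber bundles*, Japan. J. Math. 2 (1976), 13–25.

[OR] P. Orlik, F. Raymond, *Actions of the torus on 4-manifolds I*, Trans. Amer. Math. Soc. 152 (1970), 531–559.

[Ra] F. Raymond, *Classification of the actions of the circle on 3-manifolds*, Trans. Amer. Math. Soc. 131 (1968), 51–78.

[Se] C. Searle, *Symmetries of spaces with lower curvature bounds*, arXiv:2303.10479.

[Si] F. Simas, *Nonnegatively curved 5-manifolds with non-abelian symmetry*, arXiv:1212.5022.

[Sp1] W. Spindeler, *$S^1$-actions on 4-manifolds and fixed point homogeneous manifolds of nonnegative curvature*, thesis, Münster, 2014; arXiv:1510.01548.

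[Sp2] W. Spindeler, *Nonnegatively curved quotient spaces with boundary*, arXiv:1510.01908.

[Wi] M. Wiemeler, *Torus manifolds and non-negative curvature*, J. London Math. Soc. 91 (2015), 667–692.

[Wk] B. Wilking, *Positively curved manifolds with symmetry*, Ann. of Math. 163 (2006), 607–668.
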